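\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CP}{\mathcal C_{\mathrm P}}
\newcommand{\Hs}{\mathrm H^1_\star}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfP}{\mathsf P}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\,dx}
\newcommand{\irv}[1]{\int_{\R^d}{#1}\,\M\,dv}
\newcommand{\nrm}[1]{\|{#1}\|_2}
\newcommand{\scalar}[2]{\langle{#1},{#2}\rangle}

\title[Hypocoercivity by a virial identity]{A short proof of $\mathrm L^2$-hypocoercivity for the linearized Vlasov-Poisson-Fokker-Planck system}
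\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addala, Dolbeault, Li and Tayeb showed that solutions of the linearized Vlasov-Poisson-Fokker-Planck system in a confining potential decay exponentially, uniformly in the diffusion limit. We deduce their theorem from a virial identity for a weighted $\mathrm H^{-1}$ norm of the density. The perturbation of the electric field enters this identity only through its energy, with the favourable sign, so that no regularity estimate on it is needed. The proof covers all dimensions and all masses, and gives an explicit rate for every value of the scaling parameter.
\end{abstract}

\keywords{Vlasov-Poisson-Fokker-Planck system, hypocoercivity, virial identity, Bochner formula, diffusion limit.}
\subjclass[2020]{Primary: 82C40. Secondary: 35B40; 35Q83; 35Q84.}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

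Charged particles kept in a thermal bath and trapped by an external potential $V$ are described by the \emph{Vlasov-Poisson-Fokker-Planck system}
\begin{equation}\tag{VPFP}
\partial_tf+v\cdot\nabla_xf-\nabla_x(V+\phi)\cdot\nabla_vf=\nabla_v\cdot(\nabla_vf+v\,f)\,,\quad-\Delta_x\phi=\int_{\R^d}f\,dv\,,
\end{equation}
with $(t,x,v)\in\R^+\times\R^d\times\R^d$. Its equilibrium of mass $M>0$ is
\[
f_\star=\rho_\star(x)\,\M(v)\,,\quad\rho_\star=e^{-W}\,,\quad W=V+\phi_\star\,,\quad\ird{\rho_\star}=M\,.
\]
Here $\M$ is the standard Gaussian density, $\phi_\star$ equals $G_d*\rho_\star$ up to a constant, and $G_d$ is the fundamental solution of $-\Delta_x$. For existence and uniqueness of $f_\star$, see~\cite{Dolbeault} and~\cite[Section~3.2]{ADLT}. We regard $f_\star$ as a datum of the problem and prove the properties of it that we use.

Writing $f=f_\star\,(1+h)$ and discarding quadratic terms leads to the \emph{linearized system}
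\begin{equation}\label{Lin}
\begin{gathered}
\ve\,\partial_th+v\cdot\nabla_xh-\nabla_xW\cdot\nabla_vh+v\cdot\nabla_x\psi_h=\frac1\ve\,\big(\Delta_vh-v\cdot\nabla_vh\big)\,,\\
-\Delta_x\psi_h=\int_{\R^d}h\,f_\star\,dv\,,\quad\iint_{\R^d\times\R^d}h\,f_\star\,dx\,dv=0\,,
\end{gathered}
\end{equation}
with $\ve=1$. Other values of $\ve>0$ give the parabolic scaling, and $\ve\to0_+$ is the \emph{diffusion limit}. Following Addala, Dolbeault, Li and Tayeb~\cite{ADLT}, we measure $h$ by
\begin{equation}\label{Norm}
\|h\|^2:=\iint_{\R^d\times\R^d}h^2\,f_\star\,dx\,dv+\ird{|\nabla_x\psi_h|^2}\,.
\end{equation}
A \emph{solution} of~\eqref{Lin} is a distributional solution which is continuous in time for this norm. This is the class considered in~\cite{ADLT} and, as there, we do not discuss existence. Our purpose is to give a short proof of the main result of~\cite{ADLT}.

\begin{theorem}\label{Thm:Main}
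Let $d\ge1$, $M>0$, $\alpha>1$ and $V(x)=|x|^\alpha$. There is a constant $\lambda>0$ such that every solution of~\eqref{Lin} with $\ve=1$ and initial datum $h_0$ satisfies
\begin{equation}\label{Decay}
\|h(t)\|^2\le3\,\|h_0\|^2\,e^{-\lambda t}\quad\forall\,t\ge0\,.
\end{equation}
\end{theorem}

The proof is the same for all $\ve$. Let $\CP$ be the Poincar\'e constant of $\rho_\star\,dx$ and let $K\ge0$ be such that $\Hess(W)\ge-K\,\mathrm{Id}$. Both constants are shown to be finite in Section~\ref{Sec:Setting}.

\begin{theorem}\label{Thm:Diffusion}
For $d$, $M$ and $V$ as in Theorem~\ref{Thm:Main} and any $\ve>0$, every solution of~\eqref{Lin} satisfies~\eqref{Decay} with
\[
\frac1\lambda=6\,\big(\CP+\ve^2\,(1+K\,\CP)\big)\,.
\]
In particular, the rate obtained for $\ve=1$ is valid for all $\ve\in(0,1]$.
\end{theorem}

This contains~\cite[Theorem~2]{ADLT}. The more general potentials of~\cite[Theorem~21]{ADLT} are treated in Theorem~\ref{Thm:General}. We do not revisit the application to the nonlinear system in dimension one.

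\medskip The proof in~\cite{ADLT} applies the \emph{hypocoercivity} method of Dolbeault, Mouhot and Schmeiser~\cite{DMS} (see also~\cite{Herau,Villani}) in the scalar product associated with~\eqref{Norm}. The auxiliary operator of that method then contains the Poisson coupling, and one needs an $\mathrm H^2$ estimate for a system of two elliptic equations. This estimate~\cite[Section~4.5]{ADLT} rests on three Poincar\'e inequalities with different weights, on weighted bounds for the electric potential, and on eight conditions on $V$. Gervais and Herda~\cite{GH} extended this approach to general interaction kernels, and Toshpulatov~\cite{Toshpulatov} proved decay in a weighted $\mathrm H^1$ norm for $d\ge3$. Both papers go on to nonlinear stability, and both assume that $V\in C^2$ and $|\Hess(V)|\le C\,(1+|\nabla V|)$, which excludes $|x|^\alpha$ for $\alpha<2$.

We use an auxiliary problem that ignores the coupling. Let $u$ be the velocity average of $h$, solve $-\Delta w+\nabla W\cdot\nabla w=u$, and set $N=\frac12\ird{|\nabla w|^2\rho_\star}$. Then $N$ obeys the \emph{virial identity}
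\[
\ve^2\,N''+N'=-\ird{u^2\,\rho_\star}-\ird{|\nabla\psi_h|^2}+\mathcal R\,.
\]
The two integrals are exactly the part of $\|h\|^2$ that collisions do not dissipate. The remainder $\mathcal R$ contains neither $\psi_h$ nor $\ve$. It is controlled by the dissipation and by $\Hess(w)$, which Bochner's formula bounds in one step because $V$ is convex. Gr\"onwall's lemma then concludes, with no small parameter to adjust.

The ingredients have earlier sources. The cross term $\ve\,N'$, which pairs the current with $\nabla w$, is the corrector used by Blaustein and Filbet~\cite{BF} for a discretization of the linearized system on the one-dimensional torus. Without Poisson coupling, it is the unshifted corrector of Fan, Li and Lu~\cite{FLL}. They combine it with Bochner's formula, which was also used by Cao, Lu and Wang~\cite{CLW}, and our rate depends on $\CP$, $K$ and the friction in the same way as theirs. The interpretation of the corrector as the time derivative of a squared distance is found, for the Wasserstein distance, in the work of Lu~\cite{Lu}. Our contribution is to show that these ideas prove the full theorem of~\cite{ADLT} in $\R^d$ with no estimate on $\psi_h$ beyond its energy, and that working with $N+\ve^2N'$ cancels the friction term, so that the diffusion limit needs no separate analysis.

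\medskip Section~\ref{Sec:Criterion} states the differential inequality that we aim at. Section~\ref{Sec:Setting} establishes two inequalities for the measure $\rho_\star\,dx$, and Section~\ref{Sec:Proof} proves Theorems~\ref{Thm:Main} and~\ref{Thm:Diffusion}. Section~\ref{Sec:General}, on other potentials, is not needed for these theorems. The appendix justifies the usual energy identity for distributional solutions.

\medskip Throughout, $\nabla=\nabla_x$ and $C$ is a constant which may change from line to line. We write $\scalar\cdot\cdot$ and $\nrm\cdot$ for the scalar product and the norm of $\mathrm L^2(f_\star\,dx\,dv)$, also for vector and matrix valued functions. On functions of $x$ they are those of $\mathrm L^2(\rho_\star\,dx)$, where the adjoint of $\nabla$ is
\[
\nabla^*F:=-\nabla\cdot F+\nabla W\cdot F\,.
\]
We set $\Hs:=\{\varphi\in\mathrm H^1_\loc(\R^d):\nrm\varphi+\nrm{\nabla\varphi}<\infty\}$ and $\chi_R:=\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ on the unit ball. Cutting off with $\chi_R$ and mollifying shows that $C_c^\infty(\R^d)$ is dense in $\Hs$.

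\section{A hypocoercivity criterion and decay rates}\label{Sec:Criterion}

The following form of Gr\"onwall's lemma will be applied to $E=\|h\|^2$ and $J=N+\ve^2N'$.

\begin{proposition}\label{Prop:ODE}
Let $E$ and $J$ be locally absolutely continuous on $[0,\infty)$. Assume that, for some $\tau>0$,
\begin{equation}\label{H}\tag{H}
|J|\le\tau\,E\quad\mbox{and}\quad J'+2\,\tau\,E'\le-\tfrac12\,E\quad\mbox{a.e.}
\end{equation}
Then $E(t)\le3\,E(0)\,e^{-t/(6\tau)}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The function $H=J+2\,\tau E$ lies between $\tau E$ and $3\,\tau E$. Hence $H'\le-H/(6\tau)$ and $\tau E(t)\le H(t)\le3\,\tau E(0)\,e^{-t/(6\tau)}$.
\end{proof}

\section{Functional setting}\label{Sec:Setting}

In this section, $V(x)=|x|^\alpha$ with $\alpha>1$.

\subsection{The equilibrium}

\begin{lemma}\label{Lem:Equilibrium}
The functions $\rho_\star$, $\nabla\phi_\star$ and $\Hess(\phi_\star)$ are bounded. Moreover $W\in C^1\cap\mathrm W^{2,1}_\loc$, $W\to+\infty$ as $|x|\to+\infty$, and $\Hess(W)\ge-K\,\mathrm{Id}$ for some $K\ge0$.
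\end{lemma}

\begin{proof}
Let $g_1(x)=|x|/2$, $g_2(x)=\frac1{2\pi}\log(1+|x|)$ and $g_d=0$ for $d\ge3$. The convergence of $G_d*\rho_\star$ implies that $g_d\,\rho_\star$ is integrable. Since $G_d(x-y)\ge-g_d(x)-g_d(y)$, we get
\begin{equation}\label{Lower}
W\ge V-M\,g_d-C\,.
\end{equation}
So $\rho_\star$ is bounded and decays faster than any power. Convolution with $\nabla G_d\in\mathrm L^1+\mathrm L^\infty$ maps $\mathrm L^1\cap\mathrm L^\infty$ into $\mathrm L^\infty$, hence $\nabla\phi_\star=\nabla G_d*\rho_\star$ is bounded. It follows that $\nabla\rho_\star=-\rho_\star\nabla W\in\mathrm L^1\cap\mathrm L^\infty$, so that $\Hess(\phi_\star)=\nabla G_d*\nabla\rho_\star$ is bounded too. Finally, $V$ is convex and belongs to $C^1\cap\mathrm W^{2,1}_\loc$.
\end{proof}

\subsection{The Poincar\'e inequality}

We include the classical Lyapunov argument, see~\cite{BBCG}.

\begin{lemma}\label{Lem:Poincare}
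There is a constant $\CP$ such that
\begin{equation}\label{Poincare}
\inf_{a\in\R}\nrm{\varphi-a}^2\le\CP\,\nrm{\nabla\varphi}^2\quad\forall\,\varphi\in\mathrm H^1_\loc(\R^d)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty$ and a vector field $X\in\mathrm L^\infty_\loc\cap\mathrm W^{1,1}_\loc$, an integration by parts gives $\ird{(\nabla^*X)\,\varphi^2\rho_\star}=2\,\scalar{\varphi X}{\nabla\varphi}$, and therefore
\begin{equation}\label{Multiplier}
\ird{\big(\nabla^*X-|X|^2\big)\,\varphi^2\,\rho_\star}\le\nrm{\nabla\varphi}^2\,.
\end{equation}
Take $X=x/\sqrt{1+|x|^2}$. The weight $\nabla^*X-|X|^2=X\cdot\nabla V+O(1)$ is bounded from below, and exceeds a positive constant outside some ball $B$. Thus
\[
\nrm\varphi^2\le C\,\nrm{\nabla\varphi}^2+C\int_B\varphi^2\,dx\,.
\]
By density and truncation this holds for all $\varphi\in\mathrm H^1_\loc$. Subtract from $\varphi$ its mean on $B$ and apply the Poincar\'e-Wirtinger inequality in $B$, where $\rho_\star$ is bounded away from zero.
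\end{proof}

\subsection{The two potentials and a second order estimate}\label{Sec:Potentials}

Let $u\in\mathrm L^2(\rho_\star\,dx)$ with $\scalar u1=0$. By~\eqref{Poincare}, $|\scalar u\varphi|^2\le\CP\,\nrm u^2\,\nrm{\nabla\varphi}^2$. As $\rho_\star$ is bounded, the Riesz representation theorem provides $w$, $\psi\in\Hs$ with $\scalar w1=\scalar\psi1=0$ and $\nabla\psi\in\mathrm L^2(dx)$, depending linearly and continuously on $u$, such that
\begin{align}
\scalar{\nabla w}{\nabla\varphi}&=\scalar u\varphi&&\mbox{if }\varphi\in\Hs\,,\label{Def:w}\\
\ird{\nabla\psi\cdot\nabla\varphi}&=\scalar u\varphi&&\mbox{if }\nabla\varphi\in\mathrm L^2(dx)\,.\label{Def:psi}
\end{align}
A harmonic function with square integrable gradient is constant. Hence, when $u=\irv h$, the function $\psi$ is $\psi_h$ up to a constant. Taking $\varphi=w$ and $\varphi=\psi$, we obtain
\begin{equation}\label{Basic}
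\nrm{\nabla w}^2\le\CP\,\nrm u^2\quad\mbox{and}\quad\scalar u\psi=\ird{|\nabla\psi|^2}\,.
\end{equation}
Since $\Delta w=\nabla W\cdot\nabla w-u\in\mathrm L^2_\loc$, we also have $w\in\mathrm H^2_\loc$ and $\nabla^*\nabla w=u$.

\begin{lemma}\label{Lem:Bochner}
With $\kappa^2=1+K\,\CP$, the solution of~\eqref{Def:w} satisfies
\begin{equation}\label{Hessian}
\nrm{\Hess(w)}\le\kappa\,\nrm u\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_i^*=-\partial_i+\partial_iW$. The relation $\partial_k\partial_i^*=\partial_i^*\partial_k+\partial_{ik}W$ gives, for a field $F\in C_c^\infty$, Bochner's formula
\[
\sum_{i,k}\scalar{\partial_kF_i}{\partial_iF_k}=\nrm{\nabla^*F}^2-\ird{\big(F\cdot\Hess(W)\,F\big)\,\rho_\star}\le\nrm{\nabla^*F}^2+K\,\nrm F^2\,.
\]
By mollification, the inequality between the first and last terms holds for compactly supported $\mathrm H^1$ fields. Take $F=\chi_R\nabla w$, for which
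\[
\nabla^*F=\chi_R\,u-\nabla\chi_R\cdot\nabla w\,,\qquad|\nabla F|^2\le\sum_{i,k}\partial_kF_i\,\partial_iF_k+|\nabla\chi_R|^2\,|\nabla w|^2\,.
\]
As $R\to+\infty$, Fatou's lemma yields $\nrm{\Hess(w)}^2\le\nrm u^2+K\,\nrm{\nabla w}^2$. We conclude by~\eqref{Basic}.
\end{proof}

\begin{remark}
Only a lower bound on $\Hess(V)$ is used, so the singularity at the origin is harmless. This matters for $\alpha<3/2$: then $\nabla(|\nabla V|^2)$ is unbounded near the origin, and Assumption~(V8) of~\cite{ADLT} does not hold as stated.
\end{remark}

\section{Proof of the main results}\label{Sec:Proof}

This section uses only the following facts: $W$ is locally Lipschitz and tends to $+\infty$ at infinity, and~\eqref{Poincare} and~\eqref{Hessian} hold, with $\kappa\ge1$.

\subsection{Moment equations}

Let $h$ be a solution of~\eqref{Lin}, and set
\[
u:=\irv h\,,\quad j:=\irv{v\,h}\,,\quad S:=\irv{(v\otimes v-\mathrm{Id})\,h}\,.
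\]
These moments are continuous in $t$ with values in $\mathrm L^2(\rho_\star\,dx)$. Let $w$ and $\psi$ be given by~\eqref{Def:w} and~\eqref{Def:psi}. With
\[
\sfT:=v\cdot\nabla_x-\nabla W\cdot\nabla_v\quad\mbox{and}\quad\sfL:=\Delta_v-v\cdot\nabla_v\,,
\]
the equation reads $\ve\,\partial_th+\sfT(h+\psi)=\ve^{-1}\,\sfL h$. Testing it against $\xi\,f_\star$, for $\xi\in C_c^\infty(\R^d\times\R^d)$, we get
\[
\ve\,\frac d{dt}\scalar h\xi=\scalar{h+\psi}{\sfT\xi}+\frac1\ve\,\scalar h{\sfL\xi}\,.
\]
We choose $\xi=\varphi(x)$ and $\xi=v\cdot F(x)$ with $\varphi$, $F\in C_c^\infty$. The cut-off in $v$ is removed by dominated convergence. Since
\[
\sfT(v\cdot F)=(v\otimes v-\mathrm{Id}):\nabla F-\nabla^*F\quad\mbox{and}\quad\sfL(v\cdot F)=-\,v\cdot F\,,
\]
we find
\begin{align}
\ve\,\frac d{dt}\scalar u\varphi&=\scalar j{\nabla\varphi}\,,\label{Mass}\\
\ve\,\frac d{dt}\scalar jF&=-\,\scalar{u+\psi}{\nabla^*F}+\scalar S{\nabla F}-\frac1\ve\,\scalar jF\,.\label{Momentum}
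\end{align}
Integrated in time, these identities extend to all $\varphi\in\Hs$ and to all $F$ such that $F$, $\nabla F$ and $\nabla^*F$ belong to $\mathrm L^2(\rho_\star\,dx)$: replace $F$ by $\chi_RF$ and mollify. The right-hand sides are continuous in $t$, so the derivatives are classical.

\subsection{The energy identity}

Let $E:=\|h\|^2$ and $D:=\nrm{\nabla_vh}^2$.

\begin{lemma}\label{Lem:Energy}
The function $E$ is locally absolutely continuous and $E'=-\,2\,\ve^{-2}D$.
\end{lemma}

\begin{proof}
Multiplying the equation by $h\,f_\star$ and integrating gives
\begin{equation}\label{Kinetic}
\frac d{dt}\nrm h^2=-\,\frac2{\ve^2}\,D-\frac2\ve\,\scalar j{\nabla\psi}\,,
\end{equation}
with $D$ locally integrable (see the appendix for the regularization). By~\eqref{Def:psi}, the increment of $\ird{|\nabla\psi|^2}$ between times $s$ and $t$ is $\scalar{u(t)-u(s)}{\psi(t)+\psi(s)}$. By~\eqref{Mass}, its derivative is therefore $\frac2\ve\,\scalar j{\nabla\psi}$, which cancels the last term of~\eqref{Kinetic}.
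\end{proof}

\subsection{The virial identity}

Let $\sfP$ be the orthogonal projection of $\mathrm L^2(\rho_\star\,dx;\R^d)$ onto $\{\nabla\varphi:\varphi\in\Hs\}$, a subspace which is closed by~\eqref{Poincare}. Define
\[
J:=\tfrac12\,\nrm{\nabla w}^2+\ve\,\scalar j{\nabla w}\,.
\]

\begin{lemma}\label{Lem:Virial}
The function $J$ is of class $C^1$ and
\begin{equation}\label{Virial}
J'=-\,\nrm u^2-\ird{|\nabla\psi|^2}+\nrm{\sfP j}^2+\scalar S{\Hess(w)}\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{Def:w} and~\eqref{Mass}, $\nabla w$ is of class $C^1$ in time with values in $\mathrm L^2(\rho_\star\,dx)$, and $\ve\,\partial_t\nabla w=\sfP j$. Hence
\[
\frac d{dt}\,\tfrac12\,\nrm{\nabla w}^2=\frac1\ve\,\scalar j{\nabla w}\,.
\]
The increment of $\scalar j{\nabla w}$ between times $s$ and $t$ is
\[
\scalar{j(t)-j(s)}{\nabla w(s)}+\scalar{j(t)}{\nabla w(t)-\nabla w(s)}\,.
\]
The fixed field $F=\nabla w(s)$ is admissible in~\eqref{Momentum} by~\eqref{Hessian}, and $\nabla^*F=u(s)$. Dividing by $t-s$ and letting $t\to s$, we obtain
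\[
\ve\,\frac d{dt}\scalar j{\nabla w}=-\,\scalar{u+\psi}u+\scalar S{\Hess(w)}-\frac1\ve\,\scalar j{\nabla w}+\nrm{\sfP j}^2\,.
\]
Add the two derivatives and use~\eqref{Basic}. All terms are continuous in time.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Diffusion}}\label{Sec:Conclusion}

We check~\eqref{H} with
\[
\tau:=\CP+\ve^2\,\kappa^2\,.
\]
Since $\nrm j\le\nrm h$, it follows from~\eqref{Basic} that
\[
|J|\le\nrm{\nabla w}^2+\tfrac12\,\ve^2\,\nrm j^2\le\tau\,E\,.
\]
Next, $\nrm{h-u}^2\le D$ by the Gaussian Poincar\'e inequality. Integrating by parts in $v$ gives $j=\irv{\nabla_vh}$ and $S=\irv{\nabla_vh\otimes v}$. The functions $1,v_1,\dots,v_d$ are orthonormal in $\mathrm L^2(\M\,dv)$, so Bessel's inequality gives $\nrm j^2+\nrm S^2\le D$. The first two terms on the right of~\eqref{Virial} add up to $\nrm{h-u}^2-E$. Using~\eqref{Hessian} for the last one, we get
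\[
J'\le-\,E+2\,D+\kappa\,\sqrt{D\,E}\le-\tfrac12\,E+\big(2+\tfrac12\,\kappa^2\big)\,D\quad\mbox{a.e.}
\]
On the other hand, $2\,\tau E'\le-\,4\,\kappa^2D$ by Lemma~\ref{Lem:Energy}. As $\kappa\ge1$, this proves~\eqref{H}, and Proposition~\ref{Prop:ODE} yields~\eqref{Decay} with $\lambda=1/(6\tau)$. This is Theorem~\ref{Thm:Diffusion}, and Theorem~\ref{Thm:Main} is the case $\ve=1$.\qed

\section{More general potentials}\label{Sec:General}

Convexity of $V$ can be replaced by conditions at infinity. Let $g_d$ be as in~\eqref{Lower}.

\begin{theorem}\label{Thm:General}
Let $d\ge1$ and $M>0$. Let $V$ be a locally Lipschitz potential which admits an equilibrium of mass $M$ and such that $V-M\,g_d\to+\infty$ at infinity. Assume that, outside some ball $B_0$, $V$ is of class $\mathrm W^{2,1}_\loc$ and
\begin{equation}\label{V}\tag{V}
|\nabla V|\ge c\,,\quad\Delta V\le\tfrac12\,|\nabla V|^2\,,\quad\big|\nabla\big(|\nabla V|^2\big)\big|\le C\,|\nabla V|^2\,,
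\end{equation}
where $c>0$ if $d\ge2$ and $c>M/2$ if $d=1$. Then~\eqref{Poincare} and~\eqref{Hessian} hold for some $\CP>0$ and $\kappa\ge1$. For any $\ve>0$, every solution of~\eqref{Lin} satisfies~\eqref{Decay} with $1/\lambda=6\,(\CP+\ve^2\kappa^2)$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{Lem:Equilibrium}, \eqref{Lower} holds, and $\rho_\star$ and $\nabla\phi_\star=\nabla G_d*\rho_\star$ are bounded. Moreover $\nabla\phi_\star\to0$ at infinity if $d\ge2$, and $|\phi_\star'|\le M/2$ if $d=1$. By Section~\ref{Sec:Proof}, only~\eqref{Poincare} and~\eqref{Hessian} have to be proved. We follow the scheme of weighted estimates of~\cite{DMS,ADLT}, which is short in the absence of coupling.

\medskip\noindent\emph{Step 1: Poincar\'e inequalities.} Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ near $\overline B_0$ and $\zeta=1$ outside a larger ball $B$. Set $X=\frac14\,\zeta\,\nabla V$ and $q=(1+|X|^2)^{1/2}$. By~\eqref{V},
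\[
|\nabla W|+|\nabla q|\le C\,q\quad\mbox{and}\quad\nabla^*X-|X|^2\ge|X|^2-|X|\,|\nabla\phi_\star|-C\,\mathbf 1_B\,.
\]
Hence~\eqref{Multiplier} gives
\begin{equation}\label{Hardy}
\nrm{q\,\varphi}\le C\,\big(\nrm\varphi+\nrm{\nabla\varphi}\big)\quad\forall\,\varphi\in\Hs\,.
\end{equation}
If $d\ge2$, the weight $\nabla^*X-|X|^2$ is bounded from below and exceeds a positive constant near infinity. If $d=1$, then $\mathrm{sign}(x)\,W'\ge c-M/2>0$ near infinity, and the same is true of the weight associated with the field $\delta\,x/\sqrt{1+x^2}$ for small $\delta>0$. In both cases, the proof of Lemma~\ref{Lem:Poincare} yields~\eqref{Poincare}.

\medskip\noindent\emph{Step 2: A weighted gradient bound.} Let $\nrm u=1$, $q_n=\min\{q,n\}$ and $Y=\nrm{q_n\nabla w}$, and note that $|\nabla q_n|\le C\,q_n$. Applied to $w$ and then to $q_nw$, \eqref{Hardy} gives $\nrm{q_nw}\le C$ and $\nrm{q_n^2\,w}\le C\,(1+Y)$. Taking $\varphi=q_n^2\,w$ in~\eqref{Def:w}, we get
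\[
Y^2=\scalar u{q_n^2\,w}-2\,\scalar{w\,\nabla q_n}{q_n\nabla w}\le C\,(1+Y)\,,
\]
with $C$ independent of $n$. Thus $\nrm{q\,\nabla w}\le C$.

\medskip\noindent\emph{Step 3: The Hessian.} A compactly supported $\mathrm H^1$ field $F$ satisfies
\[
\ird{|\nabla F|^2}=\ird{\Big((\nabla\cdot F)^2+\sum_{i<k}(\partial_iF_k-\partial_kF_i)^2\Big)}\,.
\]
Take $F=\sqrt{\rho_\star}\,\chi_R\nabla w$ with $R\ge1$. Then $\nabla F$ differs from the symmetric matrix $\sqrt{\rho_\star}\,\chi_R\,\Hess(w)$ by at most $C\,q\,|\nabla w|\,\sqrt{\rho_\star}$, and $|\Delta w|\le|u|+C\,q\,|\nabla w|$. By Step~2, $\nrm{\chi_R\,\Hess(w)}\le C$ uniformly in $R$, which proves~\eqref{Hessian}.
\end{proof}

\begin{remark}
For $d\ge2$, our hypotheses follow from Assumptions (V1), (V2), (V3b), (V7) and (V8) of~\cite[Theorem~21]{ADLT}, the first two being the conditions for the existence of the equilibrium. Assumptions (V5) and (V6) are not needed.

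For $d=1$, the condition $c>M/2$ replaces~(V4), which reads $\liminf_{|x|\to\infty}\big((M-2V')^2-2V''\big)>0$. Since $\phi_\star'$ has opposite limits at $\pm\infty$, (V4) has to be understood with $|V'|$ in place of $V'$. As printed, it allows $V=M|x|/2+3\log|x|$ near $-\infty$, for which~\eqref{Poincare} fails. With this correction it implies our condition. Indeed, $y=2V'-M$ satisfies $y'\le y^2-\delta^2$ for some $\delta>0$ and all large $x$. If $y<\delta$ at one such point, then $y$ is eventually negative, which contradicts $V-M\,g_1\to+\infty$. The same argument applies at $-\infty$.
\end{remark}

\appendix
\section{The energy identity for distributional solutions}

We justify~\eqref{Kinetic} by a standard localization and regularization. Fix $t>0$. Let $\theta\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $n\ge1$, set
\[
\beta:=\theta\Big(\tfrac1n\big(\tfrac12\,|v|^2+W(x)\big)\Big)\,,\quad b:=\beta\,\sqrt{f_\star}\,,\quad z:=b\,h\,.
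\]
The function $b$ has compact support, is Lipschitz in $x$ and smooth in $v$, and $\sfT b=0$. Therefore
\[
\ve\,\partial_tz+v\cdot\nabla_xz-\tfrac1\ve\,\Delta_vz=\sigma:=\nabla W\cdot\nabla_vz-b\,v\cdot\nabla\psi+\tfrac1\ve\,(b\,\sfL h-\Delta_vz)\,.
\]
The second derivatives of $h$ cancel in $\sigma$, so $\sigma\in\mathrm L^2\big((0,t)\times\R^d_x;\mathrm H^{-1}_v\big)$. Let $z_\delta$ and $\sigma_\delta$ be the mollifications in $x$ of $z$ and $\sigma$. As $v\cdot\nabla_xz_\delta$ is square integrable, $z_\delta$ solves a heat equation in $v$ with a source in that same space. Hence $\nabla_vz_\delta$ is square integrable and
\[
\frac\ve2\,\Big[\iint z_\delta^2\,dx\,dv\Big]_0^t+\frac1\ve\int_0^t\!\!\iint|\nabla_vz_\delta|^2\,dx\,dv\,ds=\int_0^t\!\!\int(\sigma_\delta,z_\delta)_{\mathrm H^{-1}_v,\mathrm H^1_v}\,dx\,ds\,,
\]
because the transport term integrates to zero. This bounds $\nabla_vz_\delta$ uniformly in $\delta$. So $\nabla_vz$ is square integrable, and the identity passes to the limit $\delta\to0$. The term $z\,\nabla W\cdot\nabla_vz$ integrates to zero, and in terms of $h$ the identity becomes
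\[
\Big[\nrm{\beta h}^2\Big]_0^t+\frac2{\ve^2}\int_0^t\nrm{\nabla_v(\beta h)}^2\,ds=\int_0^t\Big(\frac2{\ve^2}\,\nrm{h\,\nabla_v\beta}^2-\frac2\ve\,\scalar{v\cdot\nabla\psi}{\beta^2h}\Big)\,ds\,.
\]
Since $W$ is bounded from below, $|\nabla_v\beta|^2\le C/n$. As $n\to+\infty$, Fatou's lemma shows that $D\in\mathrm L^1(0,t)$, and dominated convergence then gives~\eqref{Kinetic}.

\end{document}
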